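\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Conjecture}[theorem]{Conjecture}

\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\T}{\mathbb{T}}

\title{A counting proof of the slicing theorems for self-affine carpets and products of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Algom's theorem that a Bedford-McMullen carpet $F$ with independent exponents meets every non-principal line in a set of dimension at most $\max\{\dim^*F-1,0\}$, and of both parts of the slicing theorem for products of Cantor sets on which it rests. The theorem of Shmerkin and Wu, formerly Furstenberg's slicing conjecture, follows.

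All of these are deduced from one bound on the number of rectangles that a line can meet. Its proof consists of three short counting arguments and uses the equidistribution of an irrational rotation. It requires no invariant measures, entropy theory or additive combinatorics.
\end{abstract}

\section{Introduction}

A line should meet a planar set $F$ in a set whose dimension is smaller by one. Marstrand \cite{Mar} proved that this is an upper bound for typical lines: in each direction, almost every line $\ell$ satisfies
\[
\dim_H (F\cap \ell)\leq \max\{\dim_H F-1,0\}.
\]
When $F$ is defined by digit expansions in two unrelated bases, one expects the only exceptions to be horizontal and vertical lines. We call all other lines \emph{non-principal}. Throughout the paper $m>n\geq 2$ are integers such that
\[
\theta:=\frac{\log n}{\log m}\notin\mathbb{Q},
\]
and $T_m(x)=mx \bmod 1$. The model statement is the following.

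\begin{Conjecture}[Furstenberg \cite{Fur70}]\label{conj}
If the non-empty closed sets $A,B\subseteq[0,1]$ satisfy $T_mA\subseteq A$ and $T_nB\subseteq B$, then every non-principal line $\ell$ satisfies
\[
\dim_H\big((A\times B)\cap\ell\big)\leq\max\{\dim_HA+\dim_HB-1,0\}.
\]
\end{Conjecture}

Shmerkin \cite{Shm} proved this by means of an inverse theorem for $L^q$ norms of convolutions. Wu \cite{Wu} proved it independently, using CP distributions and Sinai's factor theorem. Yu \cite{Yu} simplified and sharpened Wu's argument when $\dim_HA+\dim_HB<1$. The simplest proof of the whole conjecture that we know is Austin's \cite{Aus}. It starts from an ergodic measure on large slices, supplied by the main technical theorem of \cite{Fur70}, and applies the Shannon-McMillan-Breiman theorem, its relative version, and a generalization of Marstrand's theorem. A combinatorial proof is known for the weaker sumset conjecture \cite{GMR}. For recent slicing results for non-homogeneous self-similar sets, see \cite{SU}.

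Algom \cite{Alg} extended Wu's method to products of Cantor sets that need not be invariant, and through them to Bedford-McMullen carpets. Our purpose is to prove his two slicing theorems by counting. We state them first, and then state the finite estimate from which we derive both. References to numbered statements of \cite{Alg} are to the arXiv version of November 2018.

\subsection{Main results}

Write $[m]=\{0,\dots,m-1\}$. A non-empty set $\Gamma\subseteq[m]\times[n]$ defines the Bedford-McMullen carpet
\[
F=\Big\{\Big(\sum_{i\geq1}x_im^{-i},\ \sum_{i\geq1}y_in^{-i}\Big):\ (x_i,y_i)\in\Gamma\text{ for all }i\Big\}.
\]
Its rows are the sets $\Gamma_j=\{i:(i,j)\in\Gamma\}$, $j\in[n]$. Let $P_2(x,y)=y$, and let $\dim^*$ denote Furstenberg's star dimension (see Section \ref{sec:dim}).

\begin{theorem}[{\cite[Theorem 1.2]{Alg}}]\label{thm:carpet}
For every non-principal line $\ell$,
\[
\ubd(F\cap\ell)\leq\dim^*(F\cap\ell)\leq\max\Big\{\dim_HP_2(F)+\max_{j\in[n]}\frac{\log|\Gamma_j|}{\log m}-1,\ 0\Big\}.
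\]
\end{theorem}

By Mackay's formula \cite{Mac}, the right hand side equals $\max\{\dim^*F-1,0\}$. Algom and Wu \cite{AW} later obtained finer bounds for the Hausdorff and packing dimensions of these slices, again using Sinai's theorem. We do not address those bounds here.

\subsection{A slicing theorem for products of Cantor sets}

Let $(\Gamma_i)_{i\in\mathcal I}$ and $(\Lambda_j)_{j\in\mathcal J}$ be finite families of non-empty subsets of $[m]$ and of $[n]$, respectively. For $\omega\in\mathcal I^{\mathbb N}$ and $\eta\in\mathcal J^{\mathbb N}$ put
\[
A_\omega=\Big\{\sum_{i\geq1}x_im^{-i}:\ x_i\in\Gamma_{\omega_i}\Big\},\qquad
B_\eta=\Big\{\sum_{j\geq1}y_jn^{-j}:\ y_j\in\Lambda_{\eta_j}\Big\}.
\]
The next theorem is the central result of \cite{Alg}, where the rigidity theorems for carpets are also derived from it.

\begin{theorem}[{\cite[Theorem 1.7]{Alg}}]\label{thm:product}
\leavevmode
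\begin{enumerate}
\item For all $\omega,\eta$ and every non-principal line $\ell$,
\[
\ubd\big((A_\omega\times B_\eta)\cap\ell\big)\leq\max_{i\in\mathcal I,\,j\in\mathcal J}\Big\{\frac{\log|\Gamma_i|}{\log m}+\frac{\log|\Lambda_j|}{\log n}-1,\ 0\Big\}.
\]
\item Let $\alpha_1,\alpha_2$ be Bernoulli measures on $\mathcal I^{\mathbb N}$ and $\mathcal J^{\mathbb N}$. For $\alpha_1\times\alpha_2$ almost every $(\omega,\eta)$, every non-principal line $\ell$ satisfies
\[
\ubd\big((A_\omega\times B_\eta)\cap\ell\big)\leq\max\{\dim_HA_\omega+\dim_HB_\eta-1,\ 0\}.
\]
\end{enumerate}
\end{theorem}

Part (2) is slightly stronger than in \cite{Alg}, where the set of full measure depends on the slope of $\ell$.

We now state the finite estimate. Given a line of slope $m^t$, $t\in\mathbb R$, put $r(k)=\lfloor t+k\theta\rfloor$. For $k\geq0$ with $r(k)\geq0$, a \emph{$k$-cell} is a closed rectangle
\[
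\Big(\sum_{i=1}^{r(k)}x_im^{-i}+[0,m^{-r(k)}]\Big)\times\Big(\sum_{j=1}^{k}y_jn^{-j}+[0,n^{-k}]\Big),\qquad x_i\in[m],\ y_j\in[n].
\]
We call the $x_i$ and $y_j$ its digits. Both sides of a $k$-cell are comparable to $n^{-k}$, with constants depending only on $m$ and $t$. For integers $1\leq a\leq m$ and $1\leq b\leq n$, set
\begin{equation}\label{eq:ds}
d=\frac{\log a}{\log m}+\frac{\log b}{\log n},\qquad s=\max\{d-1,0\}.
\end{equation}

\begin{theorem}\label{thm:count}
For every $\epsilon>0$ there is $C=C(m,n,a,b,\epsilon)\geq1$ with the following property. Let $\ell$ be a line of slope $m^t$, let $Q$ be a $k$-cell, and let $h\geq0$. Prescribe sets
\[
X_i\subseteq[m]\quad(r(k)<i\leq r(k+h)),\qquad Y_j\subseteq[n]\quad(k<j\leq k+h),
\]
with $|X_i|\leq a$ and $|Y_j|\leq b$. Among the $(k+h)$-cells in $Q$ with $x_i\in X_i$ and $y_j\in Y_j$ for these indices, at most $Cn^{(s+\epsilon)h}$ meet $\ell$.
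\end{theorem}

\subsection{On the proof of Theorem \ref{thm:count}}

We code a cell, together with the prescribed digit sets, by a word $w$ of length $k$ in a finite alphabet. Let $N(w,t)$ count the cells that lie on a common line of slope $m^t$ with the cell $w$. There are three steps.
\begin{enumerate}
\item For every $w$, the \emph{average} of $N(w,t)$ over $t$ is at most $n^{sk+o(k)}$ (Lemma \ref{lem:average}).
\item We cut $w$ into blocks, multiply the values of $N$ on the blocks with a small penalty for each, and minimize over all ways of cutting. The resulting function $\phi(w,t)$ is submultiplicative by construction. Its maximum still bounds the number of cells on a line (Lemma \ref{lem:kraft}).
\item For any submultiplicative function of this kind, the maximum over $t$ grows no faster than the largest average over $t$ (Proposition \ref{prop:moments}). This is proved by induction on the moments of $\phi$.
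\end{enumerate}

Several ingredients come from earlier work. Furstenberg \cite{Fur70} introduced the magnification that rotates $t$ by $\theta$, and Algom \cite{Alg} let the digit sets move along with it. Step (1) is a discrete form of the Fubini arguments that end the proofs in \cite{Wu,Aus}. Step (2) is a version of Kraft's inequality \cite{CT}, with $\log\phi$ in the role of a code length.

Step (3) is closest in spirit to Austin's proof, whose key point is that conditioning on a rotation does not lower entropy; compare also Bowen's inequality for the entropy of fibres \cite{Bow}. Here that point becomes the remark that $L$ translates of a step function have $O(L)$ jumps. Submultiplicative moments over a rotation appear in \cite{NPS,Shm}, and high moments are used to bound slices in \cite{Shm}. For a one-letter alphabet, Proposition \ref{prop:moments} is a form of Furman's uniform bound \cite{Furm}.

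To our knowledge, the new elements are the function $\phi$ and the induction on moments. Together they replace the construction of a measure on slices and all of the entropy theory applied to it.

\medskip
\noindent\textbf{Notation.} We identify $\T=\mathbb R/\mathbb Z$ with $[0,1)$ and write $\{t\}$ for the fractional part of $t$. The length of a word $w$ is $|w|$, and $uv$ denotes concatenation.

\medskip
\noindent\textbf{Organization.} Section \ref{sec:prel} lists the standard facts we use. Section \ref{sec:main} derives Theorems \ref{thm:carpet} and \ref{thm:product}, and Conjecture \ref{conj}, from Theorem \ref{thm:count}. Sections \ref{sec:phi}--\ref{sec:proof} prove Theorem \ref{thm:count} and can be read without Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

\subsection{Dimensions of sets}\label{sec:dim}

If for all large $h$ a set can be covered by $O(n^{\gamma h})$ sets of diameter $O(n^{-h})$, then its upper box dimension $\ubd$ is at most $\gamma$.

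The star dimension of a compact set $E$ is the supremum of the Hausdorff dimensions of its microsets \cite{Fur08}. It equals the Assouad dimension (see \cite{Fra}), and we work with that description. Thus $\dim^*E$ is the infimum of those $\gamma$ for which the part of $E$ in any ball of radius $R$ can be covered by $O((R/\rho)^\gamma)$ sets of diameter $\rho$, uniformly in the ball and in $0<\rho<R$. In particular $\ubd E\leq\dim^*E$.

\subsection{Step functions and rotations}

A \emph{step function} on $\T$ is a real function that is locally constant outside a finite set. Translates, finite sums, products and minima of step functions are step functions. We use Weyl's theorem \cite{KN} in the following form: if $P$ is a step function and $\beta$ is irrational, then
\begin{equation}\label{eq:weyl}
\frac1L\sum_{j=0}^{L-1}P(t+j\beta)\longrightarrow\int_\T P\quad\text{as }L\to\infty,\text{ uniformly in }t.
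\end{equation}
(Sum a geometric series when $P$ is a character, and in general squeeze $P$ between two trigonometric polynomials.)

\subsection{Integers with restricted digits}

\begin{Lemma}\label{lem:digits}
Consider the integers $\sum_{i<r}x_im^i$, where each $x_i$ ranges over a prescribed subset of $[m]$ with at most $a$ elements. An interval of length $H\geq1$ contains at most $2aH^{\log a/\log m}$ of them. The same holds with $n,b$ in place of $m,a$.
\end{Lemma}

\begin{proof}
Choose $i$ with $m^{i-1}\leq H<m^i$. The interval meets at most two of the blocks $[cm^i,(c+1)m^i)$, $c\in\mathbb Z$. Each block contains at most $a^i\leq aH^{\log a/\log m}$ of the integers.
\end{proof}

\section{Proof of the main results}\label{sec:main}

In this section we assume Theorem \ref{thm:count}. The reflection $x\mapsto1-x$ replaces each base $m$ digit $i$ by $m-1-i$, so it preserves the sizes of all digit sets. We may therefore assume that $\ell$ has positive slope.

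\subsection{Proof of Theorem \ref{thm:carpet}}

Let $a=\max_j|\Gamma_j|$, let $Y=\{j:\Gamma_j\neq\emptyset\}$, and let $b=|Y|$. Since $\dim_HP_2(F)=\log b/\log n$, we must show that $\dim^*(F\cap\ell)\leq s$, with $s$ as in \eqref{eq:ds}. We use the familiar fact that, over a limited range of scales, a small piece of a carpet looks like a product \cite{Mac,AH,AW}.

Call a cell \emph{admissible} if its digits are initial segments of $(x_i)$ and $(y_i)$ for some sequence $(x_i,y_i)_{i\geq1}$ in $\Gamma$. The admissible cells of each generation cover $F$, and a cell that contains an admissible cell is admissible. Choose $\kappa>0$ with $(1+\kappa)\theta<1$, and then $k_0\geq1/\kappa$ such that
\[
0\leq r(k)\leq r(k+h)\leq k\qquad\text{whenever }k\geq k_0\text{ and }0\leq h\leq\kappa k.
\]
For such $k$ and $h$, consider the admissible $(k+h)$-cells in a $k$-cell $Q$. Their digits satisfy $y_j\in Y$, and $x_i\in\Gamma_{y_i}$ for $i\leq r(k+h)$. Since $r(k+h)\leq k$, these sets $\Gamma_{y_i}$ are determined by $Q$. By Theorem \ref{thm:count}, at most $Cn^{(s+\epsilon)h}$ of these cells meet $\ell$.

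For arbitrary $h$, pass from generation $k\geq k_0$ to generation $k+h$ in steps $k'\mapsto k'+\lfloor\kappa k'\rfloor$, shortening the last one. Each full step multiplies the generation by at least $1+\kappa/2$, so there are $O(\log(h+2))$ steps, uniformly in $k$. Multiplying the bounds, the number of admissible $(k+h)$-cells in $Q$ that meet $\ell$ is at most
\[
C^{O(\log(h+2))}n^{(s+\epsilon)h}=O\big(n^{(s+2\epsilon)h}\big),
\]
uniformly in $k$ and $Q$. A ball of radius $n^{-k}$ meets $O(1)$ $k$-cells. Hence $\dim^*(F\cap\ell)\leq s+2\epsilon$, and we let $\epsilon\to0$. \qed

\subsection{Proof of Theorem \ref{thm:product}}

\textbf{Part (1).} Take $a=\max_i|\Gamma_i|$ and $b=\max_j|\Lambda_j|$, and fix $k$ with $r(k)\geq0$. Apply Theorem \ref{thm:count} in each of the finitely many $k$-cells, with $X_i=\Gamma_{\omega_i}$ and $Y_j=\Lambda_{\eta_j}$. It shows that the slice is covered by $O(n^{(s+\epsilon)h})$ cells of diameter $O(n^{-h})$. So its upper box dimension is at most $s$.

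\medskip
\noindent\textbf{Part (2).} Put
\[
\beta_1=\int\frac{\log|\Gamma_{\omega_1}|}{\log m}\,d\alpha_1(\omega),\qquad
\beta_2=\int\frac{\log|\Lambda_{\eta_1}|}{\log n}\,d\alpha_2(\eta).
\]
By the strong law of large numbers, almost surely $\prod_{i\leq r}|\Gamma_{\omega_i}|=m^{(\beta_1+o(1))r}$. Choosing the digits $x_i\in\Gamma_{\omega_i}$ uniformly and independently then gives a measure on $A_\omega$ for which every interval of length $m^{-r}$ has mass at most $3m^{-(\beta_1+o(1))r}$. By the mass distribution principle, $\dim_HA_\omega\geq\beta_1$, and likewise $\dim_HB_\eta\geq\beta_2$. It therefore suffices to bound the slices by $s_0=\max\{\beta_1+\beta_2-1,0\}$.

Fix $L\in\mathbb N$ and pass to the bases $m^L,n^L$, which have the same $\theta$. In base $m^L$, the $i$-th digit of a point of $A_\omega$ ranges over a set of size $m^{L\beta_1}e^{Z_i}$, where
\[
Z_i=\sum_{(i-1)L<j\leq iL}\big(\log|\Gamma_{\omega_j}|-\beta_1\log m\big).
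\]
The $Z_i$ are independent and identically distributed, with mean zero and variance at most $L(\log m)^2$. So $\mathbb E|Z_i|\leq\sqrt L\log m$. Let $a=\lfloor m^{L\beta_1}\rfloor\geq m^{L\beta_1}/2$. Split the $i$-th digit set into
\[
g_i=\lceil m^{L\beta_1}e^{Z_i}/a\rceil\leq3e^{|Z_i|}
\]
pieces, each of size at most $a$. In the same way, split the $i$-th base $n^L$ digit set of $B_\eta$ into $g_i'$ pieces of size at most $b=\lfloor n^{L\beta_2}\rfloor$. By the strong law again, there is $c=c(m,n)$ such that almost surely
\begin{equation}\label{eq:pieces}
\prod_{i\leq h}g_ig_i'\leq e^{c\sqrt L\,h}\qquad\text{for all large }h.
\end{equation}
This event does not involve $\ell$ and is unaffected by the reflection. Fix $(\omega,\eta)$ for which it holds for every $L$.

Now let $\ell$ be any line of positive slope, and form cells in the bases $m^L,n^L$. Fix $k$ with $r(k)\geq0$, and note that $r(k+h)\leq k+h$ for large $h$. Apply Theorem \ref{thm:count}, with these bases, to each $k$-cell and each choice of one piece in every digit position. The exponent \eqref{eq:ds} for $m^L,n^L,a,b$ is at most $s_0$. By \eqref{eq:pieces}, the slice is covered by $O(e^{c\sqrt L\,h}\,n^{L(s_0+\epsilon)h})$ cells of diameter $O(n^{-Lh})$. Thus
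\[
\ubd\big((A_\omega\times B_\eta)\cap\ell\big)\leq s_0+\epsilon+\frac{c}{\sqrt L\log n}.
\]
Let $\epsilon\to0$ and $L\to\infty$. \qed

\subsection{Proof of Conjecture \ref{conj}}

Let $D_L=\{\lfloor m^Lx\rfloor:x\in A\setminus\{1\}\}$. By invariance, every point of $A\setminus\{1\}$ has a base $m^L$ expansion with all digits in $D_L$. The Hausdorff and box dimensions of a closed $T_m$ invariant set agree \cite[Proposition III.1]{Fur67}, so $\log|D_L|/\log m^L\to\dim_HA$. The same applies to $B$. The lines $x=1$ and $y=1$ add at most two points to the slice. Apply Theorem \ref{thm:product}(1) in the bases $m^L,n^L$ and let $L\to\infty$. This proves the conjecture, with $\ubd$ on the left hand side. \qed

\section{A submultiplicative function on slices of product sets}\label{sec:phi}

We turn to Theorem \ref{thm:count}. From now on $m,n,a,b$ are fixed, and implicit constants depend only on them.

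\subsection{Symbolic setting}

Let $\Sigma$ be the finite alphabet of all tuples $(e,X,Y,x,y)$ with
\[
e\in\{0,1\},\qquad x\in X\subseteq[m^e],\qquad y\in Y\subseteq[n],\qquad|X|\leq a,\qquad|Y|\leq b.
\]
Such a letter records one step of the construction. We divide vertically into $n$ parts and, if $e=1$, horizontally into $m$ parts. The sets $X,Y$ are the permitted digits, and $x,y$ are the chosen ones. The \emph{type} of the letter is $(e,X,Y)$, and its map is
\[
(z_1,z_2)\mapsto\Big(\frac{z_1+x}{m^e},\ \frac{z_2+y}{n}\Big).
\]

The type of a word $w$ is the sequence of the types of its letters. Let $f_w$ be the composition of their maps, so that $f_{uv}=f_u\circ f_v$, and let $R_w=f_w([0,1]^2)$. This rectangle has height $n^{-|w|}$ and width $m^{-e(w)}$, where $e(w)$ is the sum of the entries $e$ in $w$. Distinct words of the same type give distinct translates of one rectangle. Since $n=m^\theta$,
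\begin{equation}\label{eq:slope}
f_w^{-1}\text{ maps lines of slope }m^t\text{ to lines of slope }m^{t+|w|\theta-e(w)}.
\end{equation}
We call $w$ \emph{balanced} if $\big|e(w)-|w|\theta\big|<1$.

\subsection{Lines through a fixed rectangle}

For a balanced word $w$ and $t\in[0,1)$, let $N(w,t)$ be the number of words $w'$ of the same type as $w$ such that some line of slope $m^t$ meets both $R_w$ and $R_{w'}$. If $w$ is not balanced, put $N(w,t)=1$. In both cases $N(w,t)\geq1$, and we regard $N(w,\cdot)$ as a function on $\T$.

\begin{Lemma}\label{lem:average}
For every word $w$ of length $k\geq1$, $N(w,\cdot)$ is a step function and
\[
\int_\T N(w,t)\,dt=O(kn^{sk}).
\]
\end{Lemma}

\begin{proof}
We may assume that $w$ is balanced. Then $R_w$ has height $\delta=n^{-k}$ and width $\delta'\in(\delta/m,m\delta)$. Let $w'$ have the same type, and write $R_{w'}=R_w+(\xi,\zeta)$. Projecting by $(z_1,z_2)\mapsto z_2-m^tz_1$, we see that a line of slope $m^t$ meets both rectangles if and only if
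\begin{equation}\label{eq:collinear}
|\zeta-m^t\xi|\leq\delta+m^t\delta'.
\end{equation}
This is a pair of linear inequalities in $m^t$, so it defines an interval $J(w')\subseteq[0,1)$ of values of $t$. Hence $N(w,\cdot)=\sum_{w'}1_{J(w')}$ is a step function.

Sort the $w'$ with $J(w')\neq\emptyset$ according to the integer $0\leq j\leq k$ for which
\[
n^j\delta\leq|\xi|+\delta<n^{j+1}\delta.
\]
The right hand side of \eqref{eq:collinear} is $O(\delta)$. This has two consequences for a word in the $j$-th class. First, $J(w')$ has length $O(n^{-j})$; this is trivial for $j=0$, and for $j\geq1$ we have $|\xi|\geq n^j\delta/2$. Second, both $\xi/\delta'$ and $\zeta/\delta$ are $O(n^j)$. By Lemma \ref{lem:digits} in each coordinate, the $j$-th class therefore contains $O(n^{jd})$ words. Thus
\[
\int_\T N(w,t)\,dt=O\Big(\sum_{j=0}^kn^{j(d-1)}\Big)=O(kn^{sk}).\qedhere
\]
\end{proof}

\subsection{Construction of the function $\phi$}

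For a non-empty word $w$ and $t\in\T$, define
\begin{equation}\label{eq:phi}
\phi(w,t)=\min_{w=u_1\cdots u_p}\ \prod_{i=1}^p|u_i|\,(|u_i|+1)\,N\big(u_i,\ t+|u_1\cdots u_{i-1}|\theta\big).
\end{equation}
The minimum is over all factorizations of $w$ into any number of non-empty words. For the empty word put $\phi=1$. Each $\phi(w,\cdot)$ is a step function with values in $[1,\infty)$. Joining an optimal factorization of $u$ to one of $v$ gives
\begin{equation}\label{eq:sub}
\phi(uv,t)\leq\phi(u,t)\,\phi(v,t+|u|\theta).
\end{equation}
The factorization with $p=1$ and Lemma \ref{lem:average} give
\begin{equation}\label{eq:avg}
\max_{|w|=k}\int_\T\phi(w,t)\,dt=O(k^3n^{sk})\qquad(k\geq1).
\end{equation}

The next lemma says that, despite the minimum, $\phi$ cannot be small along a whole slice. A type $(e_j,X_j,Y_j)_{j=1}^k$ is \emph{adapted} to $t\in[0,1)$ if $e_1+\dots+e_j=\lfloor t+j\theta\rfloor$ for all $1\leq j\leq k$.

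\begin{Lemma}\label{lem:kraft}
Let $\ell$ be a line of slope $m^t$, with $t\in[0,1)$. Fix a type of length $k\geq0$ adapted to $t$, and let $W$ be the set of words $w$ of this type for which $R_w$ meets $\ell$. Then
\[
\sum_{w\in W}\frac1{\phi(w,t)}\leq1.
\]
\end{Lemma}

\begin{proof}
We use induction on $k$, for all lines and types at once. The case $k=0$ is trivial. Let $k\geq1$ and $W\neq\emptyset$. For $1\leq j\leq k$, let $W_j$ be the set of prefixes of length $j$ of words in $W$. These prefixes are balanced, they have the same type, and their rectangles all meet $\ell$. Hence
\begin{equation}\label{eq:prefix}
N(u,t)\geq|W_j|\qquad\text{for every }u\in W_j.
\end{equation}

Fix $u\in W_j$. If $uv\in W$, then $R_v$ meets the line $f_u^{-1}(\ell)$, whose slope is $m^{\{t+j\theta\}}$ by \eqref{eq:slope}. All these words $v$ have the same type. It is adapted to $\{t+j\theta\}$, because
\[
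\lfloor t+(j+i)\theta\rfloor-\lfloor t+j\theta\rfloor=\lfloor\{t+j\theta\}+i\theta\rfloor.
\]
The induction hypothesis gives
\begin{equation}\label{eq:suffix}
\sum_{v:\ uv\in W}\frac1{\phi(v,t+j\theta)}\leq1.
\end{equation}

Finally, let $u$ be the first factor in an optimal factorization of $w\in W$, and write $w=uv$ and $j=|u|$. Then $\phi(w,t)=j(j+1)N(u,t)\,\phi(v,t+j\theta)$. By \eqref{eq:suffix} and \eqref{eq:prefix},
\[
\sum_{w\in W}\frac1{\phi(w,t)}
\leq\sum_{j=1}^k\frac1{j(j+1)}\sum_{u\in W_j}\frac1{N(u,t)}\sum_{v:\ uv\in W}\frac1{\phi(v,t+j\theta)}
\leq\sum_{j=1}^k\frac1{j(j+1)}\leq1.\qedhere
\]
\end{proof}

\section{From averages to uniform bounds}\label{sec:moments}

The following proposition involves no geometry. Its proof is the only place where the irrationality of $\theta$ is used.

\begin{Proposition}\label{prop:moments}
Let $\Sigma$ be a finite alphabet and let $\theta$ be irrational. For each word $w$ over $\Sigma$, let $\phi(w,\cdot):\T\to[1,\infty)$ be a step function, and assume \eqref{eq:sub}. Put
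\[
E(k)=\max_{|w|=k}\int_\T\phi(w,t)\,dt,\qquad M(k)=\max_{|w|=k}\ \max_{t\in\T}\phi(w,t).
\]
Then $\limsup_kM(k)^{1/k}\leq\lambda:=\limsup_kE(k)^{1/k}$.
\end{Proposition}

\begin{proof}
For integers $q\geq0$, let
\[
S_q(k)=\sum_{|w|=k}\ \max_{t\in\T}\phi(w,t)^q.
\]
By \eqref{eq:sub} we have $S_q(k+k')\leq S_q(k)S_q(k')$, so $\lambda_q=\lim_kS_q(k)^{1/k}$ exists and is finite. Clearly $\lambda_0=|\Sigma|$. We claim that
\begin{equation}\label{eq:step}
\lambda_{q+1}\leq\lambda\,\lambda_q.
\end{equation}

Fix $k\geq1$ and put $P(t)=\sum_{|u|=k}\phi(u,t)^{q+1}$. Let $D\subset\T$ be a finite non-empty set containing the discontinuities of all the functions $\phi(u,\cdot)$ with $|u|=k$. Given $L\geq1$, the set $\bigcup_{j<L}(D-jk\theta)$ has at most $L|D|$ points. Add one point from each complementary arc, and call the resulting set $T$. Then $|T|\leq2L|D|$, and every value of the vector
\[
\big(\phi(u,t+jk\theta)\big)_{|u|=k,\ 0\leq j<L}
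\]
is attained at some $t\in T$. So for $w=u_0\cdots u_{L-1}$ with all $|u_j|=k$, \eqref{eq:sub} gives
\[
\max_{t\in\T}\phi(w,t)^{q+1}\leq\sum_{t\in T}\ \prod_{j=0}^{L-1}\phi(u_j,t+jk\theta)^{q+1}.
\]
Sum over $w$, and apply the inequality between the arithmetic and geometric means:
\[
S_{q+1}(kL)\leq\sum_{t\in T}\ \prod_{j=0}^{L-1}P(t+jk\theta)
\leq2L|D|\,\max_{t\in\T}\Big(\frac1L\sum_{j=0}^{L-1}P(t+jk\theta)\Big)^{L}.
\]
Take $L$-th roots and let $L\to\infty$, keeping $k$ fixed. Since $k\theta$ is irrational, \eqref{eq:weyl} yields
\[
\lambda_{q+1}^k\leq\int_\T P
\leq\sum_{|u|=k}\Big(\max_{t\in\T}\phi(u,t)^q\Big)\int_\T\phi(u,t)\,dt
\leq S_q(k)E(k).
\]
Taking $k$-th roots and letting $k\to\infty$ proves \eqref{eq:step}.

It follows that $\lambda_q\leq|\Sigma|\lambda^q$ for all $q$. Since $M(k)^q\leq S_q(k)$, we obtain
\[
\limsup_kM(k)^{1/k}\leq|\Sigma|^{1/q}\lambda\qquad(q\geq1).
\]
Let $q\to\infty$.
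\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:proof}

Let $\phi$ be the function \eqref{eq:phi}. By \eqref{eq:sub}, \eqref{eq:avg} and Proposition \ref{prop:moments}, there is $C=C(m,n,a,b,\epsilon)\geq1$ such that
\begin{equation}\label{eq:uniform}
\phi(w,t)\leq Cn^{(s+\epsilon)|w|}\qquad\text{for all words }w\text{ and all }t\in\T.
\end{equation}

Let $\ell,Q,h,X_i,Y_j$ be as in the theorem. We may assume that the digit sets are non-empty. Map $Q$ onto $[0,1]^2$ by a translation and the scaling $(z_1,z_2)\mapsto(m^{r(k)}z_1,n^kz_2)$. This replaces $t$ by $\{t+k\theta\}$ and takes the $(k+h)$-cells in $Q$ to the $h$-cells for the new slope, shifting the indices of their digits. So we may assume that $k=0$ and $t\in[0,1)$.

Consider the type of length $h$ whose $j$-th entry is
\[
(1,X_{r(j)},Y_j)\quad\text{if }r(j)=r(j-1)+1,\qquad(0,\{0\},Y_j)\quad\text{if }r(j)=r(j-1).
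\]
One of these cases holds because $0<\theta<1$. This type is adapted to $t$, and the rectangles $R_w$ of its words are exactly the $h$-cells with the prescribed digits. Let $W$ be the set of those words whose rectangles meet $\ell$. By Lemma \ref{lem:kraft} and \eqref{eq:uniform},
\[
1\geq\sum_{w\in W}\frac1{\phi(w,t)}\geq\frac{|W|}{Cn^{(s+\epsilon)h}},
\]
which is the required bound. \qed

\begin{thebibliography}{99}

\bibitem{Alg} A. Algom, \emph{Slicing theorems and rigidity phenomena for self-affine carpets}, Proc. Lond. Math. Soc. (3) 121 (2020), 312--353; arXiv:1811.07424.

\bibitem{AH} A. Algom and M. Hochman, \emph{Self-embeddings of Bedford-McMullen carpets}, Ergodic Theory Dynam. Systems 39 (2019), 577--603.

\bibitem{AW} A. Algom and M. Wu, \emph{Improved versions of some Furstenberg type slicing theorems for self-affine carpets}, Int. Math. Res. Not. (2023); arXiv:2107.02068.

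\bibitem{Aus} T. Austin, \emph{A new dynamical proof of the Shmerkin--Wu theorem}, J. Mod. Dyn. 18 (2022), 1--11.

\bibitem{Bow} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Fra} J. M. Fraser, \emph{Assouad Dimension and Fractal Geometry}, Cambridge Tracts in Mathematics 222, Cambridge University Press; arXiv:2005.03763.

\bibitem{Furm} A. Furman, \emph{On the multiplicative ergodic theorem for uniquely ergodic systems}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 797--815.

\bibitem{Fur67} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

\bibitem{Fur70} H. Furstenberg, \emph{Intersections of Cantor sets and transversality of semigroups}, in Problems in Analysis, Princeton University Press, 1970, 41--59.

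\bibitem{Fur08} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008), 405--422.

\bibitem{GMR} D. Glasscock, J. Moreira and F. K. Richter, \emph{A combinatorial proof of a sumset conjecture of Furstenberg}, arXiv:2107.10605.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{Mac} J. M. Mackay, \emph{Assouad dimension of self-affine carpets}, Conform. Geom. Dyn. 15 (2011), 177--187.

\bibitem{Mar} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) 4 (1954), 257--302.

\bibitem{NPS} F. Nazarov, Y. Peres and P. Shmerkin, \emph{Convolutions of Cantor measures without resonance}, Israel J. Math. 187 (2012), 93--116.

\bibitem{Shm} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) 189 (2019), 319--391.

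\bibitem{SU} P. Shmerkin and S. Usuki, \emph{Markov-driven self-similar measures and non-homogeneous slicing}, arXiv:2611.00962.

\bibitem{Wu} M. Wu, \emph{A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets}, Ann. of Math. (2) 189 (2019), 707--751.

\bibitem{Yu} H. Yu, \emph{An improvement on Furstenberg's intersection problem}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1811.11073.

\end{thebibliography}

\end{document}
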